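\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}{\mathbf r}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fw}{F_{\mathrm w}}
\newcommand{\Fp}{F_{\mathrm p}}
\newcommand{\Fs}{F_{\mathrm s}}
\newcommand{\Fd}{F_{\mathrm d}}

\title[Generic Riemann solutions for the NSFK system]{A short proof of the stability of generic Riemann solutions for the Navier--Stokes--Fourier--Korteweg system}
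\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Kim recently proved that the superposition of a rarefaction wave of any strength, a weak viscous contact wave, and a weak viscous-dispersive shock is time-asymptotically stable, up to a shift, for the one-dimensional Navier--Stokes--Fourier--Korteweg system with adiabatic exponent $\gamma\in(1,2]$. We give a short proof of this theorem, valid for every $\gamma>1$. We keep the method of $a$-contraction with shifts, but take the physical entropy as an unknown. The rarefaction wave then enters the energy identity only through a sign, and the heat kernel estimate for the contact wave is replaced by an elementary Hardy inequality. The shock is handled by evaluating three quadratic forms on one vector. The shock profile is constructed along the way, and the capillarity requires no extended system.
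\end{abstract}

\maketitle

\section{Introduction}

In one space dimension and in the mass coordinate, a viscous, heat-conducting ideal gas with internal capillarity \cite{DS85} obeys the Navier--Stokes--Fourier--Korteweg (NSFK) system
\begin{equation}\label{eq:NSFK}
\begin{aligned}
&v_t-u_x=0,\qquad t>0,\quad x\in\R,\\
&u_t+p_x=\mu\Bigl(\frac{u_x}{v}\Bigr)_x+\kappa\Bigl(-\frac{v_{xx}}{v^5}+\frac{5v_x^2}{2v^6}\Bigr)_x,\\
&c_v\theta_t+pu_x=\alpha\Bigl(\frac{\theta_x}{v}\Bigr)_x+\mu\frac{u_x^2}{v}.
\end{aligned}
\end{equation}
The unknown $U=(v,u,\theta)$ consists of the specific volume $v>0$, the velocity $u$, and the temperature $\theta>0$. The pressure, the specific heat, and the entropy are
\[
p=\frac{R\theta}{v},\qquad c_v=\frac{R}{\gamma-1},\qquad s=R\log v+c_v\log\theta,
\]
and $R,\mu,\alpha,\kappa>0$ and $\gamma>1$ are constants. When the initial data tend to different states $U_\pm$ as $x\to\pm\infty$, one expects $U$ to approach a viscous version of the Riemann solution of the Euler system ($\mu=\alpha=\kappa=0$).

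Without capillarity this question has a long history. In the barotropic case, Matsumura and Nishihara treated viscous shocks \cite{MN85} and rarefaction waves of any strength \cite{MN92}. For the heat-conducting gas, rarefaction waves were studied in \cite{KMN86,NYZ04}, contact waves in \cite{HXY08}, and their superposition by Huang, Li, and Matsumura \cite{HLM10}. Kang, Vasseur, and Wang \cite{KVW23,KVW25} reached the patterns that contain both a shock and a rarefaction, using the method of $a$-contraction with shifts \cite{KV21}. See \cite{HKLO26} for the inflow problem with a large rarefaction. Meng \cite{M25} extended the method to general systems with positive definite viscosity, and Kwon, Meng, and Vasseur \cite{KMV26} gave a streamlined account of it for a single shock.

For \eqref{eq:NSFK}, Chen and Sheng \cite{CS19} treated a contact wave between two rarefaction waves, and Han \cite{H26} constructed the weak shock profiles. Han and Kim \cite{HK26} then proved the stability of the generic pattern, made of a rarefaction wave, a contact wave, and a shock. Their proof relies on \cite{H26} and takes several of its estimates from \cite{KVW25}. Our purpose is to give a short and complete proof of their theorem.

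We first describe the three waves. Let $U_-$ and $U_*$ be joined by a 1-rarefaction. This means that $v_*>v_-$ and that both states lie on a curve along which $s$ is constant and $du=-\lambda_1\,dv$, where $\lambda_1=-\sqrt{\gamma p/v}$. Along this curve $\lambda_1$ increases from a value $w_-$ to
\[
w_*=-\sigma_*,\qquad\text{where}\quad \sigma_*:=\sqrt{\gamma p_*/v_*},\quad p_*:=R\theta_*/v_*.
\]
Let $\Lambda(w)$ be the point of the curve at which $\lambda_1=w$, and let $w^r(y)$ be the point of $[w_-,w_*]$ nearest to $y$. The rarefaction wave is $U^r(x/t)=\Lambda(w^r(x/t))$. Its smooth approximation \cite{MN92} is the solution $U^R(t,x)=\Lambda(w(1+t,x))$ of the Euler system, where
\begin{equation}\label{eq:Burgers}
w_t+ww_x=0,\qquad w(0,x)=w_0(x)=\frac{w_*+w_-}{2}+\frac{w_*-w_-}{2}K_q\int_0^{\e_Rx}\frac{dy}{(1+y^2)^q},
\end{equation}
with $\e_R>0$ and $K_q\int_0^\infty(1+y^2)^{-q}\,dy=1$.

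Next, let $U_*$ and $U^*$ be joined by a contact discontinuity, that is, $u^*=u_*$ and $R\theta^*/v^*=p_*$. Put $\delta_C=|v^*-v_*|$. The viscous contact wave is
\begin{equation}\label{eq:contact}
U^C=\Bigl(\frac{R\Theta}{p_*},\ u_*+\frac{(\gamma-1)\alpha}{\gamma R}\frac{\Theta_x}{\Theta},\ \Theta\Bigr),\qquad
\Theta_t=\frac{(\gamma-1)\alpha p_*}{\gamma R^2}\Bigl(\frac{\Theta_x}{\Theta}\Bigr)_x,
\end{equation}
where $\Theta=\Theta(x/\sqrt{1+t})$ is the self-similar solution with limits $\theta_*$ at $-\infty$ and $\theta^*$ at $+\infty$.

Finally, let $U^*$ and $U_+$ be joined by a 3-shock. Thus $\delta_S:=v_+-v^*>0$, and for some $\sigma>0$ the jumps between the two states satisfy
\begin{equation}\label{eq:RH}
[u]=-\sigma[v],\qquad [p]=\sigma[u],\qquad [pu]=\sigma[c_v\theta+u^2/2].
\end{equation}
A shock profile is a solution $U^S(\xi)$ of \eqref{eq:NSFK}, with $\xi=x-\sigma t$, which goes from $U^*$ to $U_+$ and whose derivatives vanish at infinity. For a weak shock there is exactly one profile with monotone components and $v^S(0)=(v^*+v_+)/2$; see \cite{H26} or Lemma~\ref{lem:shock}. Given a shift $X(t)$, the superposition wave is
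\begin{equation}\label{eq:Ubar}
\bar U(t,x)=U^R(t,x)+U^C(t,x)+U^S(x-\sigma t-X(t))-U_*-U^*.
\end{equation}
We write $\cH=H^2(\R)\times H^1(\R)\times H^1(\R)$.

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and $q>1$, and let $U_-$ and $U_*$ be joined by a 1-rarefaction. There are $\delta_0,\e_0>0$ with the following property. Let $U^*$ and $U_+$ be as above with $\delta_C+\delta_S<\delta_0$, take $\e_R=\delta_0/2$ in \eqref{eq:Burgers}, and assume that
\begin{equation}\label{eq:data}
\begin{aligned}
&\|U_0-U^R(0)\|_{L^2(-\infty,0)}+\|U_0-U^R(0)-(U_+-U_*)\|_{L^2(0,\infty)}\\
&\qquad+\|(U_0-U^R(0))_x\|_{H^1\times L^2\times L^2}<\e_0.
\end{aligned}
\end{equation}
Then \eqref{eq:NSFK} has a unique global solution $U$ with $U(0)=U_0$. There is a Lipschitz shift $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\begin{equation}\label{eq:regularity}
U-\bar U\in C([0,\infty);\cH),\qquad (U-\bar U)_x\in L^2(0,\infty;\cH),
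\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{eq:limit}
\sup_{x\in\R}\Bigl|U(t,x)-U^r\Bigl(\frac xt\Bigr)-U^C(t,x)-U^S(x-\sigma t-X(t))+U_*+U^*\Bigr|\to0,\qquad \dot X(t)\to0.
\end{equation}
\end{theorem}

\begin{remark}
For $\gamma\le2$ and $q\ge14$ this is \cite[Theorem~1.1]{HK26}. As there, the rarefaction may be large, and $\e_0$ does not depend on $\delta_C$ or $\delta_S$. The wider range of $\gamma$ and $q$ requires no additional argument.
\end{remark}

\subsection*{Novelty of the paper}
The framework, a weighted relative entropy with a shift and a Poincar\'e inequality, is that of \cite{KV21,KVW25,HK26}. Within it we make three changes.

The first is to use the exact entropy difference $s-\bar s$ as an unknown. The relative entropy identity then takes one line. The rarefaction term is discarded because $p$ is convex in $(v,s)$, an observation familiar from \cite{KMN86,NYZ04}. The main gain is at the contact wave. The heat kernel estimate of \cite{HLM10}, as used in \cite{KVW25} and \cite[Appendix~A]{HK26}, is applied to a linearization of $s-\bar s$. The equation for that linearization contains the quadratic term $(p-\bar p)(u-\bar u)_x$, which has to be rewritten as a time derivative and produces many cubic terms. The equation for $s-\bar s$ has no such term, and one multiplication gives a Hardy inequality. For the acoustic components we keep the multiplier method of \cite{HLM10}.

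The second concerns the shock. Our shift velocity is a multiple of the mean of $u-\bar u$ across the layer. Following \cite{M25,KMV26}, we use a weight of variation $K\delta_S$, with $K$ a large constant, in place of $\sqrt{\delta_S}$. After the perturbation is split into its mean and its fluctuation, the estimate reduces to the positivity of two quadratic forms on $\R^3$, which can be tested on a single vector. We put the diffusion coefficients inside the function to which the Poincar\'e inequality is applied. They no longer have to be compared across the rarefaction fan, which was the reason for the condition $\gamma\le2$.

The third is that all errors of the ansatz are bounded by one function, which is small in $L^1_tL^2_x$ and is never differentiated. All lower-order terms, including the capillary ones, are then estimated once, in Lemma~\ref{lem:perturbation}. The extended system of \cite{HK26} is not needed.

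We quote three standard results: local existence, the Gaussian bounds for $\Theta$, and the center manifold theorem. No estimate is taken from \cite{H26,HK26,KVW25}.

Section~\ref{sec:prelim} treats the individual waves. Section~\ref{sec:proof} states the a priori estimate and deduces Theorem~\ref{thm:main} from it. That estimate is proved in Sections~\ref{sec:L2} and~\ref{sec:H1}, with the Hardy inequality in Appendix~\ref{app:Hardy}.

\section{Preliminaries}\label{sec:prelim}

We write $\delta=\delta_0$, which is always assumed small, so that $\e_R=\delta/2$ and $\delta_C,\delta_S<\delta$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$ and $\sim$, depend only on $U_-$, $U_*$, $q$, $\gamma$, $R$, $\mu$, $\alpha$, and $\kappa$. The norm of $L^2(\R)$ is $\|\cdot\|$, and integrals without limits are over $\R$. For $i\in\{R,C,S\}$ we set
\[
m_i=|\pa_xU^i|+|\pa_x^2U^i|+|\pa_x^3U^i|,\qquad n_i=m_i^2+|\pa_x^2U^i|+|\pa_x^3U^i|.
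\]

\subsection{The rarefaction wave}
The estimates below are of the type found in \cite{MN92}. The algebraic tails of $w_0$ are what make $\|n_R\|$ integrable in time.

\begin{lemma}\label{lem:rarefaction}
Let $\tau_R=(1+\delta t)^{1-2q}$ and $\Omega_t=\{x\ge-\sigma_*t/2\}$.
\begin{enumerate}
\item $u^R_x>0$, $|U^R_t|\le Cm_R\le C\delta/(1+\delta t)$, and $\|m_R\|\le C\delta^{1/2}$.
\item $\|n_R\|\le C\delta^{3/2}(1+\delta t)^{-1-1/(8q)}$.
\item $|U^R-U_*|+m_R\le C\tau_R$ on $\Omega_t$, and $\|m_R\|_{L^2(\Omega_t)}\le C\delta^{1/2}\tau_R$.
\item $\sup_x|U^R(t,x)-U^r(x/t)|\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_0+(1+t)w_0(x_0)$, $J=1+(1+t)w_0'(x_0)$, and $Y=1+\delta|x_0|$. At the point $(1+t,x)$ we have $w=w_0(x_0)$ and
\[
w_x=\frac{w_0'}{J},\qquad w_{xx}=\frac{w_0''}{J^3},\qquad w_{xxx}=\frac{w_0'''}{J^4}-\frac{3(1+t)(w_0'')^2}{J^5}.
\]
Since $w_0'\sim\delta Y^{-2q}$ and $|w_0''|+|w_0'''|\le C\delta w_0'/Y$, it follows that
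\[
0<w_x\le\frac{C\delta}{1+\delta t},\qquad |w_{xx}|+|w_{xxx}|\le\frac{C\delta w_x}{YJ^2},\qquad \frac1J=\frac{w_x}{w_0'}\le\frac{CY^{2q}}{1+\delta t}.
\]
By the chain rule, $m_R\le Cw_x$ and $n_R\le Cw_x^2+C\delta w_x/(YJ^2)$. This gives (1), because $\int w_x\,dx=w_*-w_-$, $U^R_t=-wU^R_x$, and $u$ increases along $\Lambda$. Likewise $\|w_x^2\|^2\le C\delta^3(1+\delta t)^{-3}$. Using $dx=J\,dx_0$ and $J^{-3}\le J^{-1/(4q)}$, we find
\[
\Bigl\|\frac{\delta w_x}{YJ^2}\Bigr\|^2\le\frac{C\delta^4}{(1+\delta t)^{2+1/(4q)}}\int Y^{-3/2}\,dx_0\le\frac{C\delta^3}{(1+\delta t)^{2+1/(4q)}},
\]
which proves (2). On $\Omega_t$ we have $x_0\ge\sigma_*t/2$, so $w_*-w\le C\tau_R$ and $w_x\le C\delta\tau_R$. Hence $\int_{\Omega_t}w_x^2\,dx\le C\delta\tau_R^2$, and (3) follows. Finally, $x/(1+t)=w+x_0/(1+t)$ gives
\[
\Bigl|w-w^r\Bigl(\frac{x}{1+t}\Bigr)\Bigr|\le C\min\Bigl\{\frac{|x_0|}{1+t},\,Y^{1-2q}\Bigr\},
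\]
which tends to zero uniformly in $x_0$. Since $|w^r(x/(1+t))-w^r(x/t)|\le C/t$, we obtain (4).
\end{proof}

\subsection{The viscous contact wave}

\begin{lemma}[\cite{HXY08}]\label{lem:contact}
There is $c>0$ such that, with $\Gamma=\delta_Ce^{-cx^2/(1+t)}$, we have $|\Theta-\theta_*|\le C\Gamma$ for $x\le0$, $|\Theta-\theta^*|\le C\Gamma$ for $x\ge0$, and $|\pa_x^j\Theta|\le C(1+t)^{-j/2}\Gamma$ for $1\le j\le4$.
\end{lemma}

We compare these bounds with the Hardy weight
\[
W(t,x)=\frac{1}{1+t+x^2}.
\]
Since $(1+t)^{-1}\Gamma\le C\delta W$, they give
\begin{equation}\label{eq:contact-bounds}
m_C\le C(1+t)^{-1/2}\Gamma,\qquad (1+t)^{-1/2}m_C+n_C+|U^C_t|\le C\delta W.
\end{equation}
By \eqref{eq:contact}, the pressure of $U^C$ equals $p_*$, and we have $v^C_t=u^C_x$ and $c_v\theta^C_t+p_*u^C_x=\alpha(\theta^C_x/v^C)_x$. Each of the remaining terms of \eqref{eq:NSFK} is $O((1+t)^{-3/2}\Gamma)$. So $U^C$ solves the first equation exactly, and the other two up to $O(\delta(1+t)^{-1/2}W)$.

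\subsection{The viscous-dispersive shock}
Set
\begin{equation}\label{eq:k}
\br=\Bigl(1,-\sigma_*,-\frac{p_*}{c_v}\Bigr),\qquad \nu=\mu+\frac{(\gamma-1)\alpha}{\gamma c_v},\qquad k=\frac{(\gamma+1)\sigma_*}{2\nu}.
\end{equation}
The next lemma is contained in \cite[Theorem~1.1]{H26}, where it is proved by singular perturbation theory. We use the center manifold method of Pego \cite{P84}, which needs no rescaling. The factorization of $g$ and the variable $\omega$ below also appear in \cite{H26}.

\begin{lemma}\label{lem:shock}
We have $\sigma=\sigma_*+O(\delta)$, and there is a unique monotone profile with $v^S(0)=(v^*+v_+)/2$. It satisfies
\begin{equation}\label{eq:logistic}
v^S_\xi=(k+O(\delta))(v^S-v^*)(v_+-v^S),\qquad U^S_\xi=(\br+O(\delta))v^S_\xi,
\end{equation}
together with $m_S\le Cv^S_\xi$, $n_S\le C\delta v^S_\xi$, and $v^S_\xi\le C\delta_S^2e^{-c\delta_S|\xi|}$. Moreover, $|U^S-U^*|$ for $\xi\le0$ and $|U^S-U_+|$ for $\xi\ge0$ are at most $C\delta_Se^{-c\delta_S|\xi|}$.
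\end{lemma}

\begin{proof}
Write $v=v^*+z$ and $\theta=\theta^*+\zeta$. After one integration, the profile equations are $u=u^*-\sigma z$ and
\begin{equation}\label{eq:ODE}
\begin{aligned}
\kappa v^{-3/2}(v^{-5/2}z')'+\mu\sigma z'&=p_*z-\sigma^2vz-R\zeta,\\
\frac{\alpha}{\sigma v}\zeta'&=-c_v\zeta-p_*z+\frac{\sigma^2z^2}{2}+\frac{\kappa(z')^2}{2v^5}.
\end{aligned}
\end{equation}
This is a smooth first-order system for $(z,z',\zeta)$ with parameters $(\sigma,v^*)$. The origin is an equilibrium, and by \eqref{eq:RH} so is $(\delta_S,0,\theta_+-\theta^*)$. The latter fact gives $\sigma^2=\gamma p_*/(v^*+\frac{\gamma+1}{2}\delta_S)$ and $\theta_+-\theta^*=O(\delta_S)$. In particular $(\sigma,v^*)=(\sigma_*,v_*)+O(\delta)$.

For the parameters $(\sigma_*,v_*)$, the eigenvalues at the origin are the roots of
\[
\bigl(\kappa v_*^{-4}\lambda^2+\mu\sigma_*\lambda+(\gamma-1)p_*\bigr)\Bigl(\frac{\alpha\lambda}{\sigma_*v_*}+c_v\Bigr)-Rp_*.
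\]
This is $\lambda$ times a quadratic polynomial with positive coefficients. So $0$ is a simple eigenvalue, with eigenvector $(1,0,-p_*/c_v)$, and the other two have negative real part. The center manifold theorem with parameters \cite{V89} provides a locally invariant curve $z'=g(z)$, $\zeta=h(z)$ for all nearby parameters. It is $C^4$ jointly in $(z,\sigma,v^*)$, it contains every complete orbit that stays in a fixed neighborhood of the origin, and for $(\sigma_*,v_*)$ it is tangent to the eigenvector.

For the parameters $(\sigma_*,v_*)$, write $g=g_2z^2+O(z^3)$ and $h=-p_*z/c_v+h_2z^2+O(z^3)$. The capillary terms in \eqref{eq:ODE} are $O(z^3)$, and the coefficients of $z^2$ give
\[
-\mu\sigma_*g_2=\sigma_*^2+Rh_2,\qquad -\frac{\alpha\sigma_*}{\gamma c_v}g_2=\frac{\sigma_*^2}{2}-c_vh_2.
\]
Eliminating $h_2$ yields $g_2=-k$.

For the actual parameters we therefore have $g_{zz}=-2k+O(\delta)$ and $h_z=-p_*/c_v+O(\delta)$ on $[0,\delta_S]$. Both equilibria lie on the curve, so $g(0)=g(\delta_S)=0$. By the error formula for linear interpolation and Rolle's theorem,
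\[
g(z)=(k+O(\delta))\,z(\delta_S-z),\qquad |g_z|\le C\delta_S\qquad\text{on }[0,\delta_S].
\]
The solution of $z'=g(z)$ with $z(0)=\delta_S/2$ thus gives a monotone profile satisfying \eqref{eq:logistic} and the exponential bounds. Since $\pa_\xi=g\,\pa_z$, the second and third derivatives of $U^S$ are $O((|g|+|g_z|)g)=O(\delta v^S_\xi)$.

Along any monotone profile, $z$ and $\zeta$ are $O(\delta_S)$. By \eqref{eq:ODE}, $\omega=v^{-5/2}z'$ satisfies $\kappa\omega'+\mu\sigma v^4\omega=O(\delta_S)$ with $\omega(-\infty)=0$, so $z'=O(\delta_S)$ as well. The orbit then lies on the center manifold, which proves uniqueness.
\end{proof}

\subsection{The superposition wave}
From now on $U^S$, $m_S$, and $n_S$ are evaluated at $x-\sigma t-X(t)$, and
\[
\rho:=v^S_x>0,\qquad m:=m_R+m_C+m_S\le C\delta.
\]
Note that $\int\rho\,dx=\delta_S$. Since $\bar U=U^R+O(\delta)$, both $\bar v$ and $\bar\theta$ are bounded above and below by positive constants.

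Order the waves as $R,C,S$ from left to right. For $i\ne j$, let $U^j_i$ be the end state of the wave $j$ on the side of the wave $i$. Then $\bar U-U^i=\sum_{j\ne i}(U^j-U^j_i)$. We define
\begin{equation}\label{eq:R}
I_{ij}=m_i\bigl(|U^j-U^j_i|+m_j\bigr),\qquad \cR=\sum_{i\ne j}I_{ij}+n_R+\delta(1+t)^{-1/2}W.
\end{equation}

Write \eqref{eq:NSFK} as $U_t=\cA[U]$. Each term of $\cA[U]$ is a smooth function of $U$ times a nonempty product of derivatives of order at most three. Hence $|\cA[\bar U]-\sum_i\cA[U^i]|\le C\sum_{i\ne j}I_{ij}$. The wave $U^R$ solves \eqref{eq:NSFK} up to $O(n_R)$, and the error of $U^C$ was found above. Therefore
\begin{equation}\label{eq:Ubar-eq}
\bar U_t=\cA[\bar U]-\dot XU^S_x+O(\cR).
\end{equation}
There is no error in the first component, since that equation is linear.

\subsection{Entropy variables}
Let $V=(v,s)$. As functions of $V$, the pressure and the internal energy $e=c_v\theta$ are
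\[
p=Rv^{-\gamma}\exp(s/c_v),\qquad e=c_vv^{1-\gamma}\exp(s/c_v).
\]
Both have positive definite Hessian, and $\nabla e=(-p,\theta)$. For a function $F$ of $V$, put $F(V|\bar V)=F(V)-F(\bar V)-\nabla F(\bar V)\cdot(V-\bar V)$. A bar always denotes evaluation at $\bar U$. We set
\[
Z=(\phi,\psi,\vartheta)=U-\bar U,\qquad \pi=p-\bar p,\qquad \varsigma=s-\bar s,\qquad \cE=e(V|\bar V)+\frac{\psi^2}{2}.
\]
For small $Z$ we have $\cE\sim|Z|^2\sim|(\pi,\psi,\varsigma)|^2$. The chain rule gives
\[
\pa_te(V|\bar V)=\bigl(\nabla e(V)-\nabla e(\bar V)\bigr)\cdot(V-\bar V)_t+(\nabla e)(V|\bar V)\cdot\bar V_t,
\]
that is,
\begin{equation}\label{eq:identity}
\cE_t=-\pi\phi_t+\psi\psi_t+\vartheta\varsigma_t-p(V|\bar V)\,\bar v_t+\theta(V|\bar V)\,\bar s_t.
\end{equation}

\section{The a priori estimate and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The shift and the weight}
Let $\av f=\delta_S^{-1}\int\rho f\,dx$ be the mean of $f$ across the shock layer. We define
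\begin{equation}\label{eq:shift}
\dot X=M\av\psi,\quad X(0)=0,\qquad M=\frac{\gamma+1}{2v_*},\qquad a=1+K(v^S-v^*).
\end{equation}
The constant $K>0$ is fixed in Section~\ref{sec:entropy} and depends only on $U_*$ and the coefficients of \eqref{eq:NSFK}. If $u$ is bounded and continuous on $[0,T]\times\R$, then $M\av\psi$ is continuous in $t$ and globally Lipschitz in $X$, because $v^S_\xi,v^S_{\xi\xi}\in L^1\cap L^\infty$. So \eqref{eq:shift} has a unique solution $X\in C^1([0,T])$, and
\begin{equation}\label{eq:shift-bounds}
|\dot X|\le M\|\psi\|_{L^\infty},\qquad \delta_S\dot X^2\le M^2\int\rho\psi^2\,dx.
\end{equation}

\subsection{Local existence}
Let $\cX_T=C([0,T];\cH)\cap L^2(0,T;H^3\times H^2\times H^2)$. Fix a smooth function $\underline U(x)$ with monotone components which equals $U_\pm$ for $\pm x\ge1$. By Section~\ref{sec:prelim}, $\bar U-\underline U\in\cX_T$ for every shift in $C^1([0,T])$. We use the standard local theory in the following form.

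\begin{proposition}[see \cite{HL96,CS19}]\label{prop:local}
For each $L>1$ there is $T_0>0$ such that, if $\|U_0-\underline U\|_{\cH}\le L$ and $L^{-1}\le v_0,\theta_0\le L$, then \eqref{eq:NSFK} has a unique solution on $[0,T_0]$ with $U(0)=U_0$, $U-\underline U\in\cX_{T_0}$, and $(2L)^{-1}\le v,\theta\le2L$.
\end{proposition}

\subsection{A priori estimate}
The total dissipation is $\cD=D+G^S+G^C$, where
\[
D=\|Z_x\|_{\cH}^2,\qquad G^S=\int\rho|Z|^2\,dx,\qquad G^C=\int W|Z|^2\,dx.
\]

\begin{proposition}\label{prop:apriori}
There are constants $\e_1,\eta,C_0>0$ with the following property. Let $0<\e\le\e_1$ and $\delta\le\e^{12}$. Let $U$ solve \eqref{eq:NSFK} on $[0,T]$, let $X$ solve \eqref{eq:shift}, and suppose that $Z\in\cX_T$ and $\sup_{[0,T]}\|Z\|_{\cH}\le\e$. Then
\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\|Z\|_{\cH}^2+\int_0^T\bigl(\cD+\|Z_t\|^2\bigr)\,dt\le C_0\|Z(0)\|_{\cH}^2+C_0\e^{2+\eta}.
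\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\delta_0=\e^{12}$ and $\e_0=\e^2$. By \eqref{eq:data} and Lemmas~\ref{lem:contact} and~\ref{lem:shock},
\[
\|Z(0)\|_{\cH}\le C\bigl(\e_0+\delta_C+\delta_S^{1/2}\bigr)\le C\e^2.
\]
Fix $\e\le\e_1$ so small that both $\|Z(0)\|_{\cH}^2$ and the right-hand side of \eqref{eq:apriori} are at most $\e^2/4$. Let $T_M$ be the supremum of the times up to which the solution exists with $\|Z\|_{\cH}\le\e$. Then $T_M>0$ by Proposition~\ref{prop:local}, and $\|Z\|_{\cH}\le\e/2$ on $[0,T_M)$ by Proposition~\ref{prop:apriori}.

If $T_M$ were finite, Proposition~\ref{prop:local} would apply with one value of $L$ at every time in $[0,T_M)$. The solution would continue past $T_M$, and so would the bound $\|Z\|_{\cH}\le\e$, by continuity. Hence $T_M=\infty$ and \eqref{eq:apriori} holds with $T=\infty$, which gives \eqref{eq:regularity}. Uniqueness follows from Proposition~\ref{prop:local}.

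The function $t\mapsto\|Z_x\|^2$ is integrable on $(0,\infty)$. So is its derivative, which is bounded by $2\|Z_t\|\|Z_{xx}\|$. Thus $\|Z_x\|\to0$, and $\|Z\|_{L^\infty}^2\le2\|Z\|\|Z_x\|\to0$. With Lemma~\ref{lem:rarefaction}(4) and \eqref{eq:shift-bounds}, this proves \eqref{eq:limit} and shows that $X$ is Lipschitz. \qed

\section{Estimate of the perturbation in $L^2$}\label{sec:L2}

In the rest of the paper we assume the hypotheses of Proposition~\ref{prop:apriori}, with $\e$ small. In particular $|Z|+|\phi_x|+|\dot X|\le C\e$. The equations give $Z_t\in L^2(0,T;H^1\times L^2\times L^2)$, so the energy identities below hold for almost every $t$, as one sees by mollifying in $x$. We abbreviate $\beta=\kappa/v^5$.

\subsection{Wave interactions}

\begin{lemma}\label{lem:interaction}
We have $\sup_{[0,T]}\|\cR\|\le C$ and $\int_0^T\|\cR\|\,dt\le C\delta^{1/4}$.
\end{lemma}

\begin{proof}
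For the last two terms of $\cR$ this follows from Lemma~\ref{lem:rarefaction}(2) and $\|W\|\le C(1+t)^{-3/4}$. For the others, Lemmas~\ref{lem:rarefaction}--\ref{lem:shock} give $|U^i-U^i_j|+m_i\le CA_i$ and $\|m_i\|\le CB_i$, with $A_i$ and $B_i$ as in the table
\[
\begin{array}{c|ccc}
i&A_i&B_i&\tau_i\\ \hline
R&1&\delta^{1/2}&(1+\delta t)^{1-2q}\\
C&\delta&\delta(1+t)^{-1/4}&(1+\delta t)^{1-2q}\\
S&\delta_S&\delta_S^{3/2}&e^{-c\delta_St}
\end{array}
\]
Cut the line at $x=-\sigma_*t/2$ for the pair $\{R,C\}$, and at $x=\sigma_*t/2$ for the other two pairs. On the side of the cut that belongs to the wave $j$, both bounds for the wave $i$ improve by the factor $\tau_i$. For $R$ this is Lemma~\ref{lem:rarefaction}(3). For $C$, half of the Gaussian exponent gives a factor $Ce^{-ct}\le C\tau_C$. For $S$, we use that $|\sigma-\sigma_*|+|\dot X|\le\sigma_*/4$, so that $x-\sigma t-X\le-\sigma_*t/4$ to the left of the cut.

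It follows that, in each of the six cases,
\[
\|I_{ij}\|\le CB_iA_j(\tau_i+\tau_j)\le C\bigl(\delta^{1/2}+(1+t)^{-1/4}\bigr)\tau,\qquad \tau:=\delta\tau_R+\delta_S\tau_S.
\]
Here $\tau\le2\delta$, and $\int_0^\infty\tau\,dt\le C$ because $q>1$. Splitting the time integral at $t=1/\delta$ gives the bound $C\delta^{1/4}$.
\end{proof}

\subsection{The perturbation equations and the lower-order terms}
We call a function $N(t)$ \emph{negligible} if
\[
\int_0^T|N|\,dt\le C\e^\eta\Bigl(\e^2+\int_0^T\cD\,dt\Bigr)
\]
for some absolute constant $\eta>0$. The symbol $\cN$ stands for any negligible function. Only finitely many will occur, so one $\eta$ serves for all of them. The function $\e\cD$ is negligible. So are $\|\cR\|$ and $\|\cR\|^2$, by Lemma~\ref{lem:interaction} and $\delta^{1/4}\le\e^3$. If $N$ is negligible, then so is $(|N|\cD)^{1/2}$, by the Cauchy--Schwarz inequality.

Define
\begin{gather*}
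\chi=\delta+|\bar U-U_*|+|Z|,\qquad n=\e(\rho+W)+\cR,\\
\cB=(m+|Z_x|)(|Z_x|+|\phi_{xx}|)+n|Z|+|\dot X|\rho\chi+\cR.
\end{gather*}
The function $\chi$ measures the error made when a coefficient is frozen at $U_*$. It is bounded, but it is not small in the rarefaction fan. However, $\rho|\bar U-U_*|\le C\delta\rho+I_{SR}+I_{SC}$. With \eqref{eq:contact-bounds} and Lemma~\ref{lem:shock}, this gives
\begin{equation}\label{eq:n}
m^2+|\bar U_{xx}|+|\bar U_{xxx}|+|U^C_t|+\rho\bigl(\chi+|\dot X|\bigr)\le Cn.
\end{equation}

\begin{lemma}\label{lem:perturbation}
The perturbation satisfies
\begin{equation}\label{eq:perturbation}
\begin{aligned}
\phi_t&=\psi_x+\dot X\rho,\\
\psi_t&=-\pi_x+\frac\mu v\psi_{xx}-\beta\phi_{xxx}-\sigma\dot X\rho+O(\cB),\\
c_v\vartheta_t&=-p\psi_x-\pi\bar u_x+\frac\alpha v\vartheta_{xx}+c_v\dot X\theta^S_x+O(\cB),\\
\varsigma_t&=\frac{\alpha}{v\theta}\vartheta_{xx}+O(\cB),
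\end{aligned}
\end{equation}
and the superposition wave satisfies
\begin{equation}\label{eq:Vbar}
\bar v_t=u^R_x-\sigma_*\rho+O(n),\qquad \bar s_t=O(n).
\end{equation}
The quantities $\int|Z|\cB\,dx$, $\|\cB\|^2$, $\|mZ\|^2$, and $\|\dot X\rho\|_{H^1}^2$ are negligible.
\end{lemma}

\begin{proof}
Subtract \eqref{eq:Ubar-eq} from \eqref{eq:NSFK}. Apart from $\mu u_{xx}/v$, $-\beta v_{xxx}$, and $\alpha\theta_{xx}/v$, the right-hand sides of \eqref{eq:NSFK} consist of the products $v_xu_x$, $v_xv_{xx}$, $v_x^3$, $v_x\theta_x$, and $u_x^2$, multiplied by smooth functions of $U$. Since $v_x$ is bounded, each product differs from its value at $\bar U$ by $O((m+|Z_x|)(|Z_x|+|\phi_{xx}|))$. The differences of the coefficients contribute $O(n|Z|)$, by \eqref{eq:n}. This proves the first three equations.

For the fourth, regard $s$ as a function of $U$. The hyperbolic terms cancel in
\[
\nabla s(U)\cdot\cA[U]=\frac\alpha\theta\Bigl(\frac{\theta_x}{v}\Bigr)_x+\frac{\mu u_x^2}{v\theta},
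\]
so the same argument applies. The shift contributes $\dot X\,\nabla s(\bar U)\cdot U^S_x$, which is $O(\cB)$: indeed $\nabla s(U_*)\cdot\br=0$, and hence $\nabla s(\bar U)\cdot U^S_x=O(\rho\chi)$ by \eqref{eq:logistic}. Similarly $\nabla s(U^R)\cdot U^R_t=0$, and hence $\nabla s(\bar U)\cdot U^R_t=O(I_{RC}+I_{RS})$. Now \eqref{eq:Vbar} follows from \eqref{eq:n} and $\bar U_t=U^R_t+U^C_t-(\sigma+\dot X)U^S_x$.

Let $N_0=\int n|Z|^2\,dx$. It is negligible, since $N_0\le\e\cD+C\|\cR\|$. By \eqref{eq:n}, \eqref{eq:shift-bounds}, and Lemma~\ref{lem:shock},
\begin{equation}\label{eq:N0}
\|mZ\|^2+\int\rho\chi^2|Z|^2\,dx\le CN_0,\qquad \|\dot X\rho\|_{H^1}^2\le C\delta_S^3\dot X^2\le C\delta^2G^S.
\end{equation}
Moreover, $|\dot X|\int\rho\chi|Z|\,dx\le C(\delta_S\dot X^2N_0)^{1/2}\le C(G^SN_0)^{1/2}$ and $\|Z_x\|_{L^\infty}^2\le CD$. Going through the terms of $\cB$, we obtain
\[
\int|Z|\cB\,dx\le C\bigl((N_0\cD)^{1/2}+\e\cD+N_0+\|\cR\|\bigr),\qquad \|\cB\|^2\le C\bigl(\e^2\cD+\|\cR\|^2\bigr).\qedhere
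\]
\end{proof}

If $b$ is a smooth function of $U$ and $a$, then $|b_x|\le C(m+|Z_x|)$. The same bound holds for $\beta_t$, because $v_t=u_x$. Thus
\begin{equation}\label{eq:commutator}
(|b_x|+|\beta_t|)(|Z_x|+|\phi_{xx}|)\le C\cB.
\end{equation}
When we integrate a diffusive or capillary term by parts, the term in which a derivative falls on such a coefficient is therefore bounded by $C\int|Z|\cB\,dx$ or by $C\|\cB\|D^{1/2}$. Both are negligible.

\subsection{The weighted relative entropy}\label{sec:entropy}
The linearizations of $\pi$ and $\varsigma$ at $U_*$ are
\[
\pi_*=-\frac{p_*}{v_*}\phi+\frac{R}{v_*}\vartheta,\qquad \varsigma_*=\frac{R}{v_*}\phi+\frac{c_v}{\theta_*}\vartheta.
\]
The weight, the pressure, the shift, and the diffusion give rise to four quadratic forms in $Z\in\R^3$, all with constant coefficients:
\begin{align*}
\Fw&=\frac{(\pi_*-\sigma_*\psi)^2}{2\sigma_*}+\frac{\sigma_*\theta_*}{2\gamma c_v}\varsigma_*^2,&
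\Fp&=\frac{\sigma_*}{2}\,(\phi,\varsigma_*)\,\nabla^2p(V_*)\,(\phi,\varsigma_*)^{\top},\\
\Fs&=M\psi(\pi_*+\sigma_*\psi),&
\Fd&=2k\Bigl(\frac{\mu}{v_*}\psi^2+\frac{\alpha}{v_*\theta_*}\vartheta^2\Bigr).
\end{align*}
At $Z=\br$ we have $\phi=1$, $\psi=-\sigma_*$, $\pi_*=-\sigma_*^2$, and $\varsigma_*=0$. So $\Fw$ is nonnegative and vanishes exactly on the line $\R\br$. Also,
\[
\Fp(\br)=\frac{\sigma_*\gamma(\gamma+1)p_*}{2v_*^2}=M\sigma_*^3,\qquad \Fs(\br)=2M\sigma_*^3,\qquad \Fd(\br)=\frac{2k\nu\sigma_*^2}{v_*}=2M\sigma_*^3.
\]
On the unit sphere, the forms $\Fs-\Fp$ and $\frac34\Fd-\Fp$ are thus positive near $\pm\br/|\br|$, and $\Fw$ has a positive lower bound elsewhere. We can therefore fix $K$ so large that
\begin{equation}\label{eq:K}
K\Fw-\Fp+\Fs\quad\text{and}\quad K\Fw-\Fp+\tfrac34\Fd\quad\text{are positive definite.}
\end{equation}
With $K$ fixed, $a=1+O(\delta)$. Define
\[
\cE_1=\int\Bigl(a\cE+\frac\beta2\phi_x^2\Bigr)dx\sim\|Z\|^2+\|\phi_x\|^2,\qquad D_1=\int\Bigl(\frac\mu v\psi_x^2+\frac{\alpha}{v\theta}\vartheta_x^2\Bigr)dx.
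\]

\begin{lemma}\label{lem:entropy}
We have
\[
\frac{d\cE_1}{dt}+D_1+\int\rho\,(K\Fw-\Fp)(Z)\,dx+\delta_S\Fs(\av Z)\le\cN.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $(\pi,\varsigma)=(\pi_*,\varsigma_*)+O(\chi|Z|)$. Up to $O(\chi|Z|^2)$, the quantity $2e(V|\bar V)$ equals
\[
-\pi_*\phi+\vartheta\varsigma_*=\frac{p_*}{v_*}\phi^2+\frac{c_v}{\theta_*}\vartheta^2=\frac{\pi_*^2}{\sigma_*^2}+\frac{\theta_*}{\gamma c_v}\varsigma_*^2.
\]
Consequently
\[
\sigma_*\cE-\pi\psi=\Fw(Z)+O(\chi|Z|^2),\qquad \sigma_*p(V|\bar V)=\Fp(Z)+O(\chi|Z|^2).
\]
After multiplication by $\rho$, these errors are $O(|Z|\cB)$, by \eqref{eq:n}.

Insert \eqref{eq:perturbation} and \eqref{eq:Vbar} into \eqref{eq:identity}. The rarefaction contributes $-u^R_x\,p(V|\bar V)\le0$, which we drop. This leaves
\[
\cE_t+(\pi\psi)_x\le\rho\Fp(Z)-\dot X\rho(\pi_*+\sigma_*\psi)+\frac\mu v\psi\psi_{xx}+\frac{\alpha}{v\theta}\vartheta\vartheta_{xx}-\beta\psi\phi_{xxx}+C|Z|\cB.
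\]
Since $a_x=K\rho$ and $a_t=-(\sigma+\dot X)K\rho$, we also have
\[
a_t\cE+a_x\pi\psi=-K\rho\Fw(Z)+O(|Z|\cB).
\]
Multiply the inequality by $a$ and integrate by parts, using \eqref{eq:commutator}. On the right-hand side, replacing $a$ by $1$ then costs at most $C\delta\cD$, because $|\dot X|\int\rho|Z|\,dx\le CG^S$. By \eqref{eq:shift}, $\dot X\int\rho(\pi_*+\sigma_*\psi)\,dx=\delta_S\Fs(\av Z)$. We obtain
\[
\frac{d}{dt}\int a\cE\,dx+D_1+\int\rho\,(K\Fw-\Fp)(Z)\,dx+\delta_S\Fs(\av Z)\le\int\beta\psi_x\phi_{xx}\,dx+\cN.
\]
The last integral cancels when we add
\[
\frac{d}{dt}\int\frac\beta2\phi_x^2\,dx=-\int(\beta\phi_x)_x(\psi_x+\dot X\rho)\,dx+\int\frac{\beta_t}{2}\phi_x^2\,dx=-\int\beta\psi_x\phi_{xx}\,dx+\cN.\qedhere
\]
\end{proof}

\subsection{The leading terms}

\begin{lemma}\label{lem:leading}
We have $\dfrac{d\cE_1}{dt}+c(D_1+G^S)\le\cN$.
\end{lemma}

\begin{proof}
We use the Poincar\'e inequality of Kang and Vasseur \cite[Lemma~2.9]{KV21}. It follows from the Cauchy--Schwarz inequality:
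\begin{align*}
\int_0^1\Bigl|f-\int_0^1f\Bigr|^2dy&=\iint_{0<y_1<y_2<1}|f(y_2)-f(y_1)|^2\,dy_1dy_2\\
&\le\iint_{0<y_1<y_2<1}(y_2-y_1)\int_{y_1}^{y_2}f_y^2\,dy\,dy_1dy_2=\frac12\int_0^1y(1-y)f_y^2\,dy.
\end{align*}
Take $y=(v^S-v^*)/\delta_S$, so that $dy=\rho\,dx/\delta_S$, and write $\tilde f=f-\av f$. By \eqref{eq:logistic},
\begin{equation}\label{eq:Poincare}
2k\int\rho\tilde f^2\,dx\le(1+C\delta)\|f_x\|^2,\qquad f\in H^1(\R).
\end{equation}

Apply this to $f=(\mu/v)^{1/2}\psi$. On the one hand, $f_x^2=\mu\psi_x^2/v+O(|Z|\cB)$. On the other hand, $f=(\mu/v_*)^{1/2}\psi+O(\chi|Z|)$. Since $f\mapsto\tilde f$ is an orthogonal projection in $L^2(\rho\,dx)$, \eqref{eq:N0} gives
\[
\int\rho\tilde f^2\,dx=\frac{\mu}{v_*}\int\rho\tilde\psi^2\,dx+O\bigl(N_0+(N_0G^S)^{1/2}\bigr).
\]
Treating $f=(\alpha/(v\theta))^{1/2}\vartheta$ in the same way, we conclude that $\int\rho\Fd(\tilde Z)\,dx\le D_1+\cN$.

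Every quadratic form $F$ satisfies $\int\rho F(Z)\,dx=\delta_SF(\av Z)+\int\rho F(\tilde Z)\,dx$. Hence Lemma~\ref{lem:entropy} yields
\[
\frac{d\cE_1}{dt}+\frac14D_1+\delta_S(K\Fw-\Fp+\Fs)(\av Z)+\int\rho\Bigl(K\Fw-\Fp+\frac34\Fd\Bigr)(\tilde Z)\,dx\le\cN.
\]
By \eqref{eq:K}, the last two terms on the left add up to at least $c\delta_S|\av Z|^2+c\int\rho|\tilde Z|^2\,dx=cG^S$.
\end{proof}

\subsection{A Hardy inequality for the contact wave}
The contact wave enters the negligible terms through $G^C$. The following lemma, proved in Appendix~\ref{app:Hardy}, controls this quantity by the rest of the dissipation.

\begin{lemma}\label{lem:Hardy}
There is a function $\cE_C(t)$ with $|\cE_C|\le C\|Z\|^2$ such that
\[
\frac{d\cE_C}{dt}+cG^C\le C(D+G^S)+C(1+t)^{-3/2}\|Z\|^2+\cN.
\]
\end{lemma}

\section{Estimate of the derivatives}\label{sec:H1}

\subsection{High-order estimates}
The dissipation of $\phi$ comes from the usual cross terms. They appear in \cite[Section~5]{HK26} in terms of an auxiliary variable.

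\begin{lemma}\label{lem:high}
We have $\|Z_t\|^2\le CD+\cN$, and there is a function $\cE_2(t)\sim\|Z\|_{\cH}^2$ such that
\[
\frac{d\cE_2}{dt}+c(D+G^S)\le\cN.
\]
\end{lemma}

\begin{proof}
Since $\pi_x=-\frac pv\phi_x+\frac Rv\vartheta_x+O(m|Z|)$, Lemma~\ref{lem:perturbation} gives
\[
\phi_t=\psi_x+f_1,\qquad \psi_t=\frac\mu v\psi_{xx}-\beta\phi_{xxx}+\frac pv\phi_x+f_2,\qquad c_v\vartheta_t=\frac\alpha v\vartheta_{xx}+f_3,
\]
where $\|f_1\|_{H^1}^2$ is negligible and $\|(f_2,f_3)\|^2\le CD_1+\cN$. This proves the bound on $Z_t$. We now make three computations, each using \eqref{eq:commutator} and Young's inequality. First,
\begin{equation}\label{eq:high1}
\begin{aligned}
-\frac{d}{dt}\int\psi\phi_x\,dx&=\int(\psi_x\phi_t-\phi_x\psi_t)\,dx\\
&=\int\Bigl(-\frac pv\phi_x^2-\beta\phi_{xx}^2+\frac\mu v\psi_x\phi_{xx}+\psi_x^2-f_2\phi_x\Bigr)dx+\cN\\
&\le-c\|\phi_x\|_{H^1}^2+CD_1+\cN.
\end{aligned}
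\end{equation}
In the second computation the two terms $\beta\phi_{xxx}\psi_{xx}$ cancel:
\begin{equation}\label{eq:high2}
\begin{aligned}
\frac12\frac{d}{dt}\int(\beta\phi_{xx}^2+\psi_x^2+c_v\vartheta_x^2)\,dx
&=-\int(\beta\phi_{xxx}\phi_{xt}+\psi_{xx}\psi_t+c_v\vartheta_{xx}\vartheta_t)\,dx+\cN\\
&\le-c\|(\psi_{xx},\vartheta_{xx})\|^2+C\|\phi_x\|^2+CD_1+\cN.
\end{aligned}
\end{equation}
Third,
\begin{equation}\label{eq:high3}
\begin{aligned}
-\frac{d}{dt}\int\psi_x\phi_{xx}\,dx&=\int(\phi_{xxx}\psi_t+\psi_{xx}\phi_{xt})\,dx\\
&\le-c\|\phi_{xxx}\|^2+C\|\psi_{xx}\|^2+C\|\phi_x\|^2+CD_1+\cN.
\end{aligned}
\end{equation}
Multiply \eqref{eq:high1}, \eqref{eq:high2}, and \eqref{eq:high3} by $\lambda$, $\lambda^2$, and $\lambda^3$, and add them to Lemma~\ref{lem:leading}. For a small fixed $\lambda>0$, every positive term other than $\cN$ is absorbed by the dissipation from an earlier inequality, and
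\[
\cE_2=\cE_1-\lambda\int\psi\phi_x\,dx+\frac{\lambda^2}{2}\int(\beta\phi_{xx}^2+\psi_x^2+c_v\vartheta_x^2)\,dx-\lambda^3\int\psi_x\phi_{xx}\,dx
\]
is comparable to $\|Z\|_{\cH}^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:apriori}}
Let $\Xi=\|Z(0)\|_{\cH}^2+\e^\eta(\e^2+\int_0^T\cD\,dt)$, which is finite because $Z\in\cX_T$. Integrating Lemma~\ref{lem:high} in time gives
\[
\sup_{[0,T]}\|Z\|_{\cH}^2+\int_0^T\bigl(D+G^S+\|Z_t\|^2\bigr)\,dt\le C\Xi.
\]
With this bound, Lemma~\ref{lem:Hardy} gives $\int_0^TG^C\,dt\le C\Xi$. We add the two estimates. For small $\e$ the term $C\e^\eta\int_0^T\cD\,dt$ is absorbed on the left, and \eqref{eq:apriori} follows. \qed

\appendix

\section{Proof of Lemma~\ref{lem:Hardy}}\label{app:Hardy}

Since $|Z|\sim|(\pi,\psi,\varsigma)|$, we may treat $\varsigma$ and $(\pi,\psi)$ separately. Note that $|\pi_x|+|\varsigma_x|\le C(|Z_x|+m|Z|)$, so $\|(\pi_x,\varsigma_x)\|^2\le CD+\cN$.

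\medskip
\noindent\emph{Step 1: the entropy.} Let $A=(1+t)W$. Then $0<A\le1$, $A_t=x^2W^2$, and $|A_x|\le2|x|W$. By the last equation of \eqref{eq:perturbation} and by \eqref{eq:commutator},
\[
\frac{d}{dt}\int A\varsigma^2\,dx=\|xW\varsigma\|^2-2\int\frac{\alpha}{v\theta}(A_x\varsigma+A\varsigma_x)\vartheta_x\,dx+\cN\ge\frac12\|xW\varsigma\|^2-CD+\cN.
\]
The identity $W=(xW)_x+2x^2W^2$ gives
\[
\int W\varsigma^2\,dx=2\|xW\varsigma\|^2-2\int xW\varsigma\varsigma_x\,dx\le3\|xW\varsigma\|^2+\|\varsigma_x\|^2.
\]
Therefore
\begin{equation}\label{eq:Hardy1}
-\frac{d}{dt}\int A\varsigma^2\,dx+\frac16\int W\varsigma^2\,dx\le CD+\cN.
\end{equation}

\medskip
\noindent\emph{Step 2: the pressure and the velocity.} We have
\[
\pi_t=\nabla p(V)\cdot(\phi_t,\varsigma_t)+\bigl(\nabla p(V)-\nabla p(\bar V)\bigr)\cdot\bar V_t,\qquad \nabla p=\Bigl(-\frac{\gamma p}{v},\frac{p}{c_v}\Bigr).
\]
With \eqref{eq:perturbation} and \eqref{eq:Vbar}, this yields
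\begin{equation}\label{eq:acoustic}
\begin{aligned}
(\psi\pi)_t+\frac12\Bigl(\pi^2+\frac{\gamma p}{v}\psi^2\Bigr)_x&=\pi\Bigl(\frac\mu v\psi_{xx}-\beta\phi_{xxx}\Bigr)+\frac{(\gamma-1)\alpha}{v^2}\psi\vartheta_{xx}\\
&\quad+O\bigl((m+|Z_x|)|Z|^2+|\dot X|\rho|Z|+|Z|\cB\bigr).
\end{aligned}
\end{equation}
Let $H=(1+t)^{-1/2}\arctan(x/\sqrt{1+t})$. Then $H_x=W$, $|H|\le2(1+t)^{-1/2}$, and $|H_t|\le C(1+t)^{-3/2}$. Multiply \eqref{eq:acoustic} by $-H$ and integrate. After one integration by parts in the flux and in the diffusive and capillary terms, we obtain
\begin{align*}
&-\frac{d}{dt}\int H\psi\pi\,dx+\frac12\int W\Bigl(\pi^2+\frac{\gamma p}{v}\psi^2\Bigr)dx\le C(1+t)^{-3/2}\|Z\|^2+CG^S+\cN\\
&\qquad+C\int\bigl(W|Z|+|\pi_x|+|\psi_x|\bigr)\bigl(|Z_x|+|\phi_{xx}|\bigr)\,dx+C\int|H|m|Z|^2\,dx+C\int|H||Z_x||Z|^2\,dx.
\end{align*}
We bound the three integrals in the last line. The first is at most $C(1+t)^{-2}\|Z\|^2+CD+\cN$. By Lemma~\ref{lem:rarefaction}(1), \eqref{eq:contact-bounds}, and Lemma~\ref{lem:shock},
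\[
|H|m\le C\bigl((1+t)^{-3/2}+\delta W+\rho\bigr),
\]
so the second is at most $C(1+t)^{-3/2}\|Z\|^2+CG^S+\cN$. By $\|Z\|_{L^\infty}^2\le2\|Z\|\|Z_x\|$ and Young's inequality, the third is at most
\[
C(1+t)^{-1/2}\|Z\|^{3/2}\|Z_x\|^{3/2}\le C(1+t)^{-2}\|Z\|^6+D.
\]
Since $\|Z\|\le1$, adding \eqref{eq:Hardy1} proves the lemma with $\cE_C=-\int(A\varsigma^2+H\psi\pi)\,dx$. \qed

\end{document}
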